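\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Chords, cubics, and totally skew embeddings]
{Chords, cubics, and totally skew embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghomi and Tabachnikov that an
$n$-dimensional submanifold of $\R^{4n+1}$ is generically totally skew,
while one in $\R^{2n}$, or a closed one in $\R^{2n+1}$, never is. The proof
applies the inverse function theorem to the chords of the manifold, and
perturbs by cubic polynomials. It uses no convexity theory, jet spaces, or
stratifications.
\end{abstract}

\maketitle

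\section{Introduction}

Two lines $p+\R a$ and $q+\R b$ in $\R^N$ are \emph{skew}, that is, not
coplanar, exactly when the vectors $a$, $b$, $p-q$ are linearly independent.
A $C^1$ immersion $M^n\to\R^N$ is \emph{totally skew} if tangent lines at
different points of $M$ are always skew. The twisted cubic $(t,t^2,t^3)$ has
this property, since a plane through two of its tangent lines would produce a
nonzero polynomial of degree at most $3$ with two double roots. Ghomi and
Tabachnikov \cite{GT} introduced this notion and asked: \emph{How large must
$N$ be for a given manifold $M^n$ to have a totally skew embedding in
$\R^N$?} Let $N(M^n)$ be the least such $N$. In Section \ref{sec:main} we
give a simpler proof of their general answer \cite[Theorem 1.1]{GT}:

\begin{thm}\label{thm:main}
Every manifold $M^n$ satisfies
$$
2n+1\leq N(M^n)\leq 4n+1,
$$
and every closed one satisfies $N(M^n)\geq 2n+2$. Moreover, total skewness
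is generic in $\R^{4n+1}$: for $1\leq r\leq\infty$, the totally skew
immersions form a dense $G_\delta$ subset of $C^r(M,\R^{4n+1})$ in the
Whitney topology, and the totally skew embeddings form a dense $G_\delta$
subset of the space of embeddings.
\end{thm}

Manifolds here are smooth, second countable, without boundary, and of
dimension $n\geq1$. They need not be compact; those which are will be called
\emph{closed}.

There are two ideas in the proof. First, if a closed $M^n\subset\R^{2n+1}$
were totally skew, then the union of its chords would be a compact solid
whose boundary lies in $M$, and $M$ is too thin to enclose a solid. Second, a
failure of total skewness amounts to $N$ equations in $4n$ unknowns, and
adding a cubic polynomial to the map moves the values of these equations in
every direction.

Both arguments start from one linear relation between two tangent vectors and
a chord. In Section \ref{sec:other} the same relation gives the other two
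theorems in the introduction of \cite{GT}, Theorems 1.2 and 1.4 there, in a
few lines each:

\begin{thm}\label{thm:sphere}
If $B\colon\R^{n+1}\times\R^{n+1}\to\R^m$ is symmetric and bilinear, and
$B(a,b)\neq0$ for all nonzero $a$, $b$, then $x\mapsto(x,B(x,x))$ embeds
$\Sph^n$ in $\R^{n+1+m}$ as a totally skew submanifold.
\end{thm}

\begin{thm}\label{thm:disk}
Let $\xi$ be the tautological line bundle over $\RP^{n-1}$. If an $n$-disk
has a totally skew embedding in $\R^N$, then the sum of $N-n$ copies of $\xi$
has $n+1$ sections which are independent at every point.
\end{thm}

The Appendix applies the chord argument to pairs of submanifolds.

Let us compare this with earlier work. The proof of Theorem \ref{thm:main} in
\cite{GT} treats closed manifolds by support hyperplanes and
Carath\'eodory's theorem. For genericity it uses multijet transversality,
after stratifying the set of non-skew jets and computing its codimension
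through Grassmannians and the corank formula. Stojanovic
\cite[Theorems 3.1 and 3.2]{St} extended the theorem to any number of points.
She obtains the bound $4n+1$ by repeatedly projecting a tensor product
embedding, but still relies on Thom's theorem for genericity, and on convex
hulls and Carath\'eodory's theorem for closed manifolds. Day \cite{Da} proves
the complex projective analogue of the upper bound by projecting Veronese
embeddings of degree at least $3$.

Several of our ingredients are known. The linear map in Lemma \ref{lem:delta}
is the bundle map of Barali\'c et al.\ \cite[Section 2]{BPSVZ}. The
differential of the chord map is the computation behind Terracini's lemma
\cite{Te}, and Harrison \cite{Ha} uses the related immersion
$(x,y)\mapsto f(x)+f(y)$. The closest precedent that we know for our argument
on closed manifolds is the first proof in the appendix of \cite{GT}, where
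the direction of a chord joining two disjoint submanifolds is shown to be a
covering map. Finally, perturbing by polynomials and counting parameters is
the classical method behind the transversality theorems \cite{GG}; compare
also \cite{SYC}. The simplification here comes from keeping the coefficients
of the linear relation as unknowns, so that there is no singular set to
stratify, and from a weight function which handles a noncompact manifold in a
single perturbation.

\section{Chords and Cubics: Proof of Theorem \ref{thm:main}}\label{sec:main}

Apart from the inverse function theorem and partitions of unity, we use only
the following textbook facts \cite[Chapters 2 and 3]{Hi}.
\begin{itemize}
\item[(a)] The image of a $C^1$ map from a manifold to one of higher
dimension has measure zero.
\item[(b)] Every $M^n$ embeds smoothly in $\R^{2n+1}$.
\item[(c)] In the Whitney topology on $C^r(M,\R^N)$, $1\leq r\leq\infty$, the
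smooth maps are dense and the embeddings form an open set.
\end{itemize}

\subsection{}
Let $z=(x,y,v,w,c)$, where $x\neq y$ are points of $M$, $v\in T_xM$,
$w\in T_yM$, and $c\in\R$. For a $C^1$ map $f\colon M\to\R^N$ put
$$
\delta_zf:=df_x(v)+df_y(w)+c\big(f(x)-f(y)\big).
$$
This expression is linear in $f$, and also in $(v,w,c)$.

\begin{lem}\label{lem:delta}
The map $f$ is a totally skew immersion if and only if $\delta_zf\neq0$
whenever $(v,w,c)\neq0$.
\end{lem}

\begin{proof}
Both conditions say that $df_x(v)$, $df_y(w)$, and $f(x)-f(y)$ are linearly
independent for all $x\neq y$ and all nonzero $v$, $w$.
\end{proof}

Since $(v,w,c)$ ranges over a vector space of dimension $2n+1$, we get
$N(M^n)\geq2n+1$.

\subsection{}\label{subsec:closed}
Suppose that $M^n\subset\R^{2n+1}$ is closed and totally skew. The union $S$
of its chords is the image of the map
$$
M\times M\times[0,1]\ni(x,y,t)\longmapsto(1-t)x+ty,
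$$
so $S$ is compact. The differential of this map is
$$
(v,w,\tau)\longmapsto(1-t)v+tw+\tau(y-x).
$$
When $x\neq y$ and $0<t<1$, it is injective by Lemma \ref{lem:delta}, and
hence invertible. By the inverse function theorem, $S$ has nonempty interior,
and \emph{every point of $S\setminus M$ is an interior point of $S$}.

As $M$ has no interior, there is a point $o\in S\setminus M$. Radial
projection from $o$ maps $M^n$ into $\Sph^{2n}$, and is not onto by (a). So
some ray from $o$ misses $M$. The last point of $S$ on this ray belongs to
$S\setminus M$ but is not interior to $S$, which is a contradiction. Hence
$N(M^n)\geq2n+2$ for closed $M$.

\subsection{}
We turn to the upper bound. By (b), regard $M$ as a submanifold of some
$\R^k$, and let $\cP$ be the finite dimensional space of polynomial maps
$\R^k\to\R^N$ of degree at most $3$. In Lemma \ref{lem:delta} it is enough to
test those $z$ with $|v|^2+|w|^2+c^2=1$. They form a manifold $Z$ of
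dimension $4n$, namely a bundle of $2n$-spheres over the pairs $x\neq y$.

\begin{prop}\label{prop:cubic}
Let $N>4n$, and let $f\colon M\to\R^N$ and $\rho\colon M\to(0,\infty)$ be
smooth. Then $f+\rho P$ is a totally skew immersion for almost every
$P\in\cP$.
\end{prop}

\begin{proof}
Fix $z\in Z$. We claim that the linear map $P\mapsto\delta_z(\rho P)$ is onto
$\R^N$. It suffices to find a scalar polynomial $p$ of degree at most $3$
with $\delta_z(\rho p)\neq0$, for we may then multiply $p$ by any vector.
Since $\delta_z$ is unchanged when $z$ is replaced by $(y,x,w,v,-c)$, we may
assume that $(v,c)\neq0$. Take
$$
p(u):=
\begin{cases}
|u-y|^2\langle u-x,v\rangle&\text{if $v\neq0$},\\
|u-y|^2&\text{if $v=0$}.
\end{cases}
$$
Then $\rho p$ and its differential vanish at $y$, and $\delta_z(\rho p)$
equals $\rho(x)|x-y|^2$ times $|v|^2$ or $c$, respectively. This proves the
claim.

It follows that the smooth map
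$$
Z\times\cP\ni(z,P)\longmapsto\delta_zf+\delta_z(\rho P)\in\R^N
$$
is a submersion. So its zero set, if nonempty, is a manifold of dimension
$4n+\dim\cP-N<\dim\cP$, whose projection to $\cP$ has measure zero by (a).
For every $P$ outside this projection, $f+\rho P$ is a totally skew immersion
by Lemma \ref{lem:delta}.
\end{proof}

\subsection{}
It remains to make the perturbation small. Let $N=4n+1$, and let $U$ be a
nonempty open subset of $C^r(M,\R^N)$. By (c), $U$ contains a smooth map $f$.
If $M$ is closed, take $\rho=1$ and $P$ near $0$ in Proposition
\ref{prop:cubic} to get a totally skew immersion in $U$.

In general we let $\rho$ decay at infinity. By the definition of the Whitney
topology, $f+g\in U$ as soon as, on each member $K_i$ of a certain locally
finite family of compact subsets of charts, finitely many specified
derivatives of $g$ are smaller than some $\varepsilon_i>0$. Let
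$\chi_1,\chi_2,\dots$ be a locally finite smooth partition of unity with
compact supports. Each support meets only finitely many $K_i$. So there are
numbers $a_j>0$ such that, for all $P$ in the unit ball of $\cP$, the map
$a_j\chi_jP$ obeys these bounds with $2^{-j}\varepsilon_i$ in place of
$\varepsilon_i$. With $\rho:=\sum a_j\chi_j$ we have $f+\rho P\in U$ for all
such $P$, and Proposition \ref{prop:cubic} again gives a totally skew
immersion in $U$.

Thus the totally skew immersions are dense. They form a $G_\delta$ set,
because $Z$ is a countable union of compact sets, and the nonvanishing of
$\delta_zf$ on a compact subset of $Z$ is an open condition on $f$. Finally,
the embeddings $M\to\R^{4n+1}$ form an open set by (c), which is nonempty by
(b). So the totally skew ones form a dense $G_\delta$ subset of it, and in
particular $N(M^n)\leq4n+1$.\qed

\begin{note}
The convexity argument of \cite{GT} also shows that a closed submanifold of
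codimension at least $2$ has a support hyperplane touching it twice. That
fact is not part of Theorem \ref{thm:main}, and the chord argument bypasses
it.
\end{note}

\section{Spheres and Disks:\\ Proofs of Theorems \ref{thm:sphere} and
\ref{thm:disk}}\label{sec:other}

\subsection{}
Let $f(x)=(x,B(x,x))$ on $\Sph^n$, and suppose that $\delta_zf=0$. The first
component of $\delta_zf$ is $s:=v+w+c(x-y)$, and the second is
$$
2B(x,v)+2B(y,w)+cB(x+y,x-y)=B(x+y,s)+B(x-y,v-w).
$$
So $s=0$ and $B(x-y,v-w)=0$, whence $v=w$. Then $v$ is orthogonal to both $x$
and $y$, which gives $0=\langle s,v\rangle=2|v|^2$. Thus $v=w=0$, and $s=0$
yields $c=0$. Theorem \ref{thm:sphere} now follows from Lemma
\ref{lem:delta}.\qed

\subsection{}
For Theorem \ref{thm:disk} we use the antipodal construction of \cite{GT},
which Lemma \ref{lem:delta} lets us write without Grassmannians. After
shrinking the disk and making an affine change of coordinates, we may
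parametrize it by $f(u)=(u,\phi(u))$, where $\phi$ maps a neighborhood of the
closed unit ball of $\R^n$ to $\R^{N-n}$. For $u\in\Sph^{n-1}$ and
$(a,c)\in\R^n\times\R$, take $z=(u,-u,a-cu,-a-cu,c)$. Then
$\delta_zf=(0,G_u(a,c))$, where
$$
G_u(a,c):=d\phi_u(a-cu)-d\phi_{-u}(a+cu)+c\big(\phi(u)-\phi(-u)\big).
$$
By Lemma \ref{lem:delta}, the linear map $G_u\colon\R^{n+1}\to\R^{N-n}$ is
injective, and by inspection $G_{-u}=-G_u$. So, for a basis
$e_1,\dots,e_{n+1}$ of $\R^{n+1}$, the maps $[u]\mapsto u\otimes G_u(e_i)$
are well defined and everywhere independent sections of
$\xi\otimes\R^{N-n}$.\qed

\section*{Appendix: Chords Joining Two Submanifolds}

The argument of Section \ref{subsec:closed} also recovers the theorem on
pairs from the appendix of \cite{GT}.

\begin{thm}
Let $M_1^{n_1}$, $M_2^{n_2}\subset\R^N$ be closed submanifolds of positive
dimension, with every tangent line of $M_1$ skew to every tangent line of
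$M_2$. Then $N\geq n_1+n_2+2$.
\end{thm}

\begin{proof}
As before, $(x,y,t)\mapsto(1-t)x+ty$ is an immersion of
$M_1\times M_2\times(0,1)$, so $N\geq n_1+n_2+1$. Suppose that equality
holds. Let $S$ be the compact union of the segments from $M_1$ to $M_2$, and
put $M:=M_1\cup M_2$. Then $S\setminus M$ is nonempty and lies in the
interior of $S$. Since $n_1,n_2<N-1$, by (a) some ray from a point of
$S\setminus M$ misses $M$. The last point of $S$ on that ray lies in
$S\setminus M$ and is not interior to $S$, a contradiction.
\end{proof}

\end{document}
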